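\documentclass{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
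\DeclareMathOperator{\ran}{ran}

\title[Circuit theory for networks of chaotic cavities]{Quantum circuit theory and open channels for networks of chaotic cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Nazarov's quantum circuit theory for an arbitrary finite network of chaotic cavities, modelled by independent Haar unitary matrices, in the limit of many channels. We first show that the limiting transmission eigenvalues are determined by a convex Dirichlet principle, valid for any number of terminals and for matrix-valued potentials of any size. Second, we characterize the networks with open channels: the transmission eigenvalues stay away from $1$ if and only if the graph has a cut whose signed Laplacian is positive definite. Finally, we derive the Nazarov--Bagrets rules for the cumulants of charge transfer between several terminals. The proofs rest on a subordination formula in an amalgamated free product.
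\end{abstract}
\maketitle

\section{Introduction}

The effective conductance of a network of resistors is given by Dirichlet's principle. One fixes the voltages at the terminals and minimizes the dissipated energy, and the minimizer is characterized by Kirchhoff's law. A conductor in which electrons keep their phase is described instead by a unitary scattering matrix. The squared singular values $T_i\in[0,1]$ of its off-diagonal block are its \emph{transmission eigenvalues}. The conductance is $\sum T_i$, the shot noise is $\sum T_i(1-T_i)$, and other transport properties are given by other linear statistics \cite{Beenakker}. When such conductors are joined, their scattering matrices combine by a Schur complement, which depends on all the phases involved.

Nazarov proposed that a form of Kirchhoff's law nevertheless holds when there are many channels and the junctions are chaotic \cite{Nazarov94,Nazarov95,Nazarov99}. In his \emph{circuit theory}, each junction carries a phase or a $2\times2$ matrix, and each conductor carries a current which is an explicit nonlinear function of the values at its ends. Conservation of these currents is then supposed to determine the transmission eigenvalue distribution of the whole network. Nazarov and Bagrets extended the rules to the statistics of charge transfer between several terminals \cite{NB}. The theory is a standard tool in mesoscopic physics \cite{NBbook}. It predicts, for example, that Dorokhov's bimodal law \cite{Dorokhov} for a disordered wire holds for diffusive conductors of any shape.

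Circuit theory was derived from semiclassical Green function equations. It has been compared with diagrammatic and supersymmetric calculations in random matrix theory \cite{BB,DMM}, and solved for chains of cavities \cite{VB}. The rigorous results that we know concern a single cavity or a wire. For one cavity with ideal leads the eigenvalues form a Jacobi ensemble, Erd\H{o}s, Kr\"uger and Nemish treat one cavity with a Wigner Hamiltonian \cite{EKN}, and Bachmann, Butz and De Roeck prove Ohm's law for transfer matrix models of wires \cite{BBD}. A network containing a Wheatstone bridge cannot be built by series and parallel connections, and to our knowledge the rules have not been proved for general networks.

This paper proves them for every finite graph, with arbitrary conductors on the edges and independent Haar unitaries at the junctions. The graph is fixed while the number $N$ of channels tends to infinity, and time-reversal symmetry is broken. We make no claim about growing graphs at fixed $N$.

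Our first main result, Theorem~\ref{thm: Dirichlet}, is a Dirichlet principle. Suppose that there are two terminals, and let $\rho_e$ be the transmission eigenvalue distribution of the edge $e$. Then the limiting distribution $\rho$ for the network satisfies
\begin{equation}\label{eq: two terminal}
\int\log\Big(1+T\sinh^2\frac\theta2\Big)\,d\rho(T)
=\min_{\phi}\sum_{e=xy}\int\log\Big(1+T\sinh^2\frac{\phi_x-\phi_y}2\Big)\,d\rho_e(T),
\end{equation}
where $\phi$ ranges over the real functions on the vertices that equal $0$ and $\theta$ at the two terminals. The Euler--Lagrange equation is Nazarov's conservation law. The theorem holds for any number of terminals and for potentials with values in the positive $k\times k$ matrices. It also controls the extreme eigenvalues.

Our second main result, Theorem~\ref{thm: open}, decides whether a network has \emph{open channels}, that is, transmission eigenvalues approaching $1$. A transition between the two possibilities was found in the physics literature for conductors in series \cite{Nazarov94,Nazarov95}. We show that open channels are absent exactly when the graph has a cut satisfying a finite-dimensional positivity condition. In particular, they are present whenever no edge carries more than half of the applied voltage. We have not found this criterion stated before, even as a prediction. Lastly, Theorem~\ref{thm: counting} establishes the Nazarov--Bagrets rules for all cumulants of the transferred charges.

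The main tool is Theorem~\ref{thm: subordination}. It says that the conditional expectation of the Green function of the network onto the algebra of the edges is the Green function of the disconnected edges, with suitable potentials at their ends. Identities of this type go back to Biane \cite{Biane}. We prove ours by expanding a resolvent in centered words. This method is due to Haagerup \cite{Haagerup97} and Lehner \cite{Lehner}, and Charlesworth and Jekel \cite{CJ} use it to compute the conditional expectation of a resolvent for operator-valued free convolution powers.

Section~\ref{sec: prelim} defines the model, its energy and its free limit. Section~\ref{sec: subordination} proves the subordination formula, and Section~\ref{sec: Dirichlet} deduces the Dirichlet principle. Sections~\ref{sec: open} and~\ref{sec: counting} treat open channels and counting statistics.

\section{Preliminaries}\label{sec: prelim}

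We assume familiarity with free products with amalgamation; see \cite{MS}. The Pauli matrices are denoted by $\sX,\sY,\sZ$.

\subsection{Networks and their scattering matrices}

\begin{definition}
A \emph{network} is a finite connected graph without loops, possibly with multiple edges, together with the following data. The vertex set is partitioned into a set $V$ of \emph{cavities} and a nonempty set $\partial$ of \emph{terminals}. Each edge $e$ carries a finite Borel measure $\rho_e$ on $[0,1]$ whose \emph{conductance} $g_e=\int T\,d\rho_e(T)$ is positive.
\end{definition}

For each $N$ and each edge $e=xy$, suppose given a deterministic unitary on $H_{e,x}\oplus H_{e,y}$, where both summands have the same finite dimension. Let $T_{e,i}$ be its transmission eigenvalues. We assume that $N^{-1}\sum_i\delta_{T_{e,i}}\to\rho_e$ weakly. We say that there are \emph{no outliers} if also $\max_i\operatorname{dist}(T_{e,i},\supp\rho_e)\to0$ for each $e$.

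Let $H_x=\bigoplus_{e\ni x}H_{e,x}$, let $P_x$ be the projection of $H=\bigoplus_xH_x$ onto $H_x$, and let $P=\sum_{v\in V}P_v$. Write $R_N$ for the direct sum of the edge unitaries, and put $D_N=PR_NP$. Let $U_N=\bigoplus_{v\in V}U_v$, where the $U_v$ are independent Haar unitaries on the spaces $H_v$.

A wave $\psi\in H$ entering the edges leaves them as $R_N\psi$, and the cavities impose the condition $P\psi=U_NPR_N\psi$. Eliminating $P\psi$ gives the \emph{scattering matrix}
\begin{equation}\label{eq: S}
S_N=P^\perp\big(R_N+R_N(U_N^*-D_N)^{-1}R_N\big)P^\perp,
\end{equation}
where the inverse is taken on $PH$. It exists almost surely, because $z\mapsto\det(P-zD_NU_N)$ is a nonzero polynomial and $zU_N$ has the law of $U_N$ for $|z|=1$. Since $\|P\psi\|=\|PR_N\psi\|$, the matrix $S_N$ is unitary on $P^\perp H$.

By the cosine-sine decomposition, each edge unitary is, up to unitaries on $H_{e,x}$ and $H_{e,y}$ on both sides, the direct sum over $T=T_{e,i}$ of the matrices
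\[
R_T=\begin{pmatrix}-\sqrt{1-T}&\sqrt T\\ \sqrt T&\sqrt{1-T}\end{pmatrix}.
\]
The extra unitaries at a cavity can be absorbed into $U_v$. Those at the terminals conjugate the family $(P_a,S_N^*P_aS_N)_{a\in\partial}$ by a single unitary, and so do not affect any quantity studied below. We therefore assume that $R_N$ is a direct sum of matrices $R_T$. In particular $R_N=R_N^*$, and $S_N^*$ has the same law as $S_N$.

\subsection{The energy of a potential}

A \emph{potential} is a family $Q=(Q_x)$ of invertible $k\times k$ matrices indexed by the vertices, and $Q_\partial$ is its restriction to the terminals. It is \emph{positive} if every $Q_x$ is positive definite. For positive definite $A,B$, let $e^{\theta_1},\dots,e^{\theta_k}$ be the eigenvalues of $A^{-1}B$ and put
\[
\psi_T(A,B)=\sum_{j=1}^k\log\Big(1+T\sinh^2\frac{\theta_j}2\Big).
\]
The \emph{energy} of a positive potential is
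\[
\cE(Q)=\sum_{e=xy}\int\psi_T(Q_x,Q_y)\,d\rho_e(T).
\]
For nonzero scalars $a,b$ and $Q=a\oplus b$, direct computation gives
\begin{equation}\label{eq: det}
\det(Q+R_TQR_T)=ab\,\big(4+T(s+s^{-1}-2)\big),\qquad s=b/a.
\end{equation}
Diagonalizing $A$ and $B$ by a common congruence, we deduce that
\begin{equation}\label{eq: psi}
\psi_T(A,B)=\log\det\tfrac12(Q+R_TQR_T)-\log\det Q,\qquad Q=A\oplus B.
\end{equation}
This is a log-determinant divergence, and the convexity used below is known for such functions \cite{Sra}. Define the \emph{current} through $e$ by
\[
h_e(s)=\int\frac{T(s-s^{-1})}{4+T(s+s^{-1}-2)}\,d\rho_e(T).
\]

\begin{lemma}\label{lem: harmonic}
Given positive boundary values $Q_\partial$, the energy has a unique minimizer. It is the unique positive potential with these boundary values that satisfies Kirchhoff's law
\begin{equation}\label{eq: Kirchhoff}
\sum_{e=vy}h_e\big(Q_v^{-1/2}Q_yQ_v^{-1/2}\big)=0\qquad\text{for all }v\in V.
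\end{equation}
\end{lemma}

We call this potential \emph{harmonic}.

\begin{proof}
The term of an edge is nonnegative and tends to infinity with $\max_j|\theta_j|$. As the graph is connected, the sublevel sets of $\cE$ are compact, and a minimizer exists. If $Q_v$ is replaced by $Q_v^{1/2}e^{tB}Q_v^{1/2}$ with $B=B^*$, then the derivative of $\cE$ at $t=0$ is minus the trace of $B$ times the left side of \eqref{eq: Kirchhoff}. So \eqref{eq: Kirchhoff} describes the critical points.

Two distinct positive potentials with the same boundary values are joined by a path $Q_x(t)=a_xe^{tB_x}a_x^*$, where $B_x$ is real diagonal and vanishes where the potentials agree. Along this path $\log\det Q_x(t)$ is affine. By the Cauchy--Binet formula, $\det(Q+R_TQR_T)$ is a positive combination of real exponentials of $t$. So by \eqref{eq: psi}, each $\psi_T(Q_x(t),Q_y(t))$ is affine or strictly convex. Some edge has $B_y=0\ne B_x$. For this edge and $T>0$, the function is nonnegative and unbounded on $\R$, hence not affine. Thus $\cE$ is strictly convex along the path, and there is at most one critical point.
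\end{proof}

\subsection{The free limit}

Let $\cA=\bigoplus_eM_2(L^\infty(\rho_e))$, with the finite trace $\tau=\sum_e\int\Tr(\cdot)\,d\rho_e$. Let $R\in\cA$ be given by $T\mapsto R_T$ on each edge. The two diagonal matrix units of an edge correspond to its ends, and $p_x$ is the sum of those belonging to $x$. Put $p=\sum_{v\in V}p_v$ and $D=pRp$. Let $\cD$ be the span of the $p_x$, and let $E(a)=\sum_xE_x(a)p_x$, with $E_x(a)=\tau(p_xa)/\tau(p_x)$, be the expectation onto $\cD$. Set
\[
\cM=\cA*_{\cD}\big(\cD\otimes L(\mathbb Z)\big),\qquad u=pw,
\]
where $w$ is the generator of $L(\mathbb Z)$. Write $E_{\cA}:\cM\to\cA$ for the trace-preserving conditional expectation. Expectations are applied entrywise to matrices, and $\tau$ also denotes $\Tr\otimes\tau$. We identify a potential with $\sum_xQ_x\otimes p_x$ or $\sum_xQ_x\otimes P_x$.

A tuple of random matrices converges \emph{strongly} if, for every $*$-polynomial in the tuple, both $N^{-1}\Tr$ and the operator norm converge in probability to $\tau$ and the norm of the limit.

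\begin{lemma}\label{lem: strong}
If there are no outliers, then $(R_N,U_N,(P_x))$ converges strongly to $(R,u,(p_x))$.
\end{lemma}

\begin{proof}
We use the coupling of Collins and Male \cite{CM}. A $*$-polynomial in $R_N$ and the $P_x$ is a direct sum of continuous $M_2(\C)$-valued functions evaluated at the $T_{e,i}$. So these matrices converge strongly. Let $X_N$ be a GUE matrix on $H$. By Male's theorem \cite{Male}, adjoining $X_N$ preserves strong convergence, and its limit is a semicircular element $s$ free from $\cA$.

The blocks $P_vX_NP_v$ are independent and unitarily invariant. Replace the ordered eigenvalues of each block by the eigenvalues of an independent Haar unitary, ordered by argument. This produces matrices with the joint law of the $U_v$. If $F_x$ is the continuous distribution function of $p_xsp_x$ in its corner, then $\|U_v-\exp(2\pi iF_v(P_vX_NP_v))\|\to0$ in probability, by uniform convergence of the empirical distribution functions.

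Thus the limit of $U_N$ is $pw$, where $w=\sum_xp_x\exp(2\pi iF_x(p_xsp_x))$. This unitary commutes with $\cD$, and each $p_xw$ is a Haar unitary in its corner. Finally, since $s$ is free from $\cA$, the algebra generated by $\cD$ and $s$ is free from $\cA$ over $\cD$ \cite{NSS}.
\end{proof}

Let $\Lambda_+$ and $\Lambda_-$ be the projections of $L^2(\cM)$ onto the closed spans of the reduced words whose first letter is, respectively, a positive and a negative power of $w$. They commute with $\cD$ and annihilate $L^2(\cA)$. An element $a\in\cA$ with $E(a)=0$ maps these words to reduced words beginning with $a$. Moreover, $w$ maps $\ker\Lambda_-$ onto $\ran\Lambda_+$. Hence
\begin{equation}\label{eq: Lambda}
\Lambda_\pm a\Lambda_\pm=E(a)\Lambda_\pm,\qquad \Lambda_\pm a\Lambda_\mp=0\quad(a\in\cA),\qquad u=\Lambda_+u+u\Lambda_-.
\end{equation}

For an invertible element $Y$ of a matrix algebra over $\cM$, or of a corner of one, let $\ld Y=\tau(\log|Y|)$. This is the logarithm of the Fuglede--Kadison determinant \cite{FK}. It is norm continuous, additive on products, and additive over the diagonal blocks of a triangular matrix. For $\|Y\|<1$, we have $\ld(1-Y)=-\re\sum_{n\ge1}\tau(Y^n)/n$.

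\section{Subordination for networks}\label{sec: subordination}

For a potential $Q$, consider the operators
\[
M(Q)=\begin{pmatrix}Q&R\\-R&Q^{-1}\end{pmatrix},\qquad
L(Q)=\begin{pmatrix}Q_\partial&R-u\\u^*-R&Q_\partial^{-1}\end{pmatrix},
\]
where $Q_\partial$ and $Q_\partial^{-1}$ are extended by zero on the cavities. The first is a direct sum over the edges and does not involve $u$. The second describes the whole network and involves only the boundary values of $Q$. We will compare their inverses for harmonic potentials, and also for the following class.

\begin{definition}\label{def: stable}
A \emph{sign potential} is a potential $\sigma$ with $k=1$ and values $\pm1$. An edge $e=xy$ is \emph{cut} if $\sigma_x\neq\sigma_y$. We call $\sigma$ \emph{stable} if the following conditions hold.
\begin{enumerate}[(1)]
\item For every cut edge, $1\notin\supp\rho_e$. In this case put $\gamma_e=\int T(1-T)^{-1}\,d\rho_e(T)$.
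\item For every nonzero real function $z$ on the vertices that vanishes on $\partial$,
\[
\langle A_\sigma z,z\rangle:=\sum_{e=xy\text{ uncut}}g_e(z_x-z_y)^2-\sum_{e=xy\text{ cut}}\gamma_e(z_x+z_y)^2>0.
\]
\end{enumerate}
Here $A_\sigma$ denotes the symmetric matrix of this form on $\R^V$.
\end{definition}

The constant potential $\sigma=1$ is stable, since $A_1$ is the Dirichlet Laplacian of a connected graph.

\begin{theorem}\label{thm: subordination}
Let $Q$ be a harmonic potential or a stable sign potential. Then $M(Q)$ and $L(Q)$ are invertible, and
\[
E_{\cA}\big[L(Q)^{-1}\big]=M(Q)^{-1}.
\]
\end{theorem}

We begin with a change of variables. Let $Q$ be a positive or sign potential, with the convention $(-1)^{1/2}=i$. Multiply $M(Q)$ and $L(Q)$ on both sides by $\diag(Q^{-1/2},Q^{1/2})$. Since $Q$ commutes with $u$, the results are
\[
\widetilde M=\begin{pmatrix}1&Z^\sharp\\-Z&1\end{pmatrix},\qquad
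\widetilde L=\widetilde M-(\bp+J),
\]
where
\[
Z=Q^{1/2}RQ^{-1/2},\quad Z^\sharp=Q^{-1/2}RQ^{1/2},\quad
\bp=\begin{pmatrix}p&0\\0&p\end{pmatrix},\quad
J=\begin{pmatrix}0&u\\-u^*&0\end{pmatrix}.
\]
Note that $J^*=-J$ and $J^2=-\bp$. When $\widetilde M$ is invertible, put
\[
C=2\widetilde M^{-1}-1,\qquad K=\bp C\bp.
\]
We say that $K$ is \emph{centered} if $E(K_{11})=E(K_{22})=0$. With $\Lambda=\diag(\Lambda_+,\Lambda_-)$, the relations \eqref{eq: Lambda} give
\begin{equation}\label{eq: Lambda matrix}
J=\Lambda J+J\Lambda,\qquad \Lambda Y\Lambda=\diag\big(E(Y_{11}),E(Y_{22})\big)\Lambda
\end{equation}
for every $2\times2$ matrix $Y$ over $M_k(\cA)$.

\begin{lemma}\label{lem: factor}
Suppose that $\widetilde M$ is invertible.
\begin{enumerate}[(1)]
\item The operator $\widetilde L$ is invertible if and only if $\bp-KJ$ is invertible in the corner of $\bp$. In that case,
\begin{align}
\widetilde L^{-1}&=\widetilde M^{-1}+2\widetilde M^{-1}J(\bp-KJ)^{-1}\widetilde M^{-1},\label{eq: resolvent}\\
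\ld L(Q)&=\ld M(Q)+\ld(\bp-KJ)-k\tau(p)\log2.\label{eq: ld}
\end{align}
\item If $K$ is centered, then $E_{\cA}[J(KJ)^n]=0$ for all $n\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\widetilde L=\widetilde M\big(1-\widetilde M^{-1}(\bp+J)\big)$. The second factor is triangular with respect to $\bp$. Its diagonal blocks are $1-\bp$ and
\[
\bp-\tfrac12(\bp+K)(\bp+J)=(\bp-KJ)\cdot\tfrac12(\bp-J).
\]
As $\frac12(\bp-J)$ is $2^{-1/2}$ times a unitary of the corner, this gives the first claim and \eqref{eq: ld}. The resolvent identity and the relation $(\bp+J)(\bp-J)^{-1}=J$ give \eqref{eq: resolvent}.

(2) By \eqref{eq: Lambda matrix}, $J$ maps $\ker\Lambda$ into $\ran\Lambda$, and a centered $K$ maps $\ran\Lambda$ into $\ker\Lambda$. So $J(KJ)^n$ maps $\ker\Lambda$ into $\ran\Lambda$. The claim follows because $L^2(\cA)^{2k}\subseteq\ker\Lambda$.
\end{proof}

The next estimate splits $J$ into creation and annihilation parts, as in the proofs of Haagerup's inequality and its extensions to free products \cite{Haagerup79,RX}.

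\begin{lemma}\label{lem: stable}
If $\sigma$ is a stable sign potential, then $\widetilde M$ is invertible, $K$ is centered, and the spectral radius of $KJ$ is less than $1$.
\end{lemma}

\begin{proof}
On an uncut edge, $Z=Z^\sharp=R_T$. On a cut edge, $Z$ and $Z^\sharp$ are $-c\sZ\pm s\sY$ and $-c\sZ\mp s\sY$, where $c=\sqrt{1-T}$ and $s=\sqrt T$. In the two cases, $\widetilde M$ is invertible with
\[
C=\begin{pmatrix}0&-R_T\\R_T&0\end{pmatrix}
\qquad\text{and}\qquad
C=\frac1c\begin{pmatrix}\mp is\sX&\sZ\\-\sZ&\pm is\sX\end{pmatrix}.
\]
These are bounded by Definition~\ref{def: stable}(1). Since $\sX$ has zero diagonal, $K$ is centered.

Identify $b\in\R^V$ with $\sum_vb_vp_v$, and set $b_a=0$ for $a\in\partial$. By the formulas for $C$, both diagonal entries of $K^*bK$ and of $KbK^*$ have the same expectation $\Phi(b)\in\R^V$, where
\[
\tau(p_v)\Phi(b)_v=\sum_{e=vy\text{ uncut}}\int\big((1-T)b_v+Tb_y\big)\,d\rho_e
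+\sum_{e=vy\text{ cut}}\int\frac{b_v+Tb_y}{1-T}\,d\rho_e
=\tau(p_v)b_v-(A_\sigma b)_v.
\]
The matrix $\Phi$ has nonnegative entries and is self-adjoint for the weights $\tau(p_v)$. Its eigenvalues are less than $1$ because $A_\sigma>0$. By the Perron--Frobenius theorem, $\|\Phi^j(p)\|\le c_0r^{2j}$ for some $c_0$ and some $r<1$.

For $b\ge0$, \eqref{eq: Lambda matrix} gives
\[
(K\Lambda J)^*b\,(K\Lambda J)\le\Phi(b),\qquad (J\Lambda K)\,b\,(J\Lambda K)^*\le\Phi(b).
\]
By iteration, the $j$th powers of $K\Lambda J$ and $J\Lambda K$ have norm $O(r^j)$, and hence so do those of $KJ\Lambda$. Finally, $KJ=K\Lambda J+KJ\Lambda$ and $\Lambda K\Lambda=0$, so that
\[
(KJ)^n=\sum_{j=0}^n(K\Lambda J)^j(KJ\Lambda)^{n-j}.
\]
Therefore $\|(KJ)^n\|=O((n+1)r^n)$.
\end{proof}

For $\sigma=1$ we have $KJ=\diag(Du^*,Du)$. So $u^*-D=(p-Du)u^*$ is invertible in $p\cM p$, and we may define
\[
S=p^\perp\big(R+R(u^*-D)^{-1}R\big)p^\perp.
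\]
This is a unitary in $p^\perp\cM p^\perp$, for the same reason as $S_N$. For any potential $Q$, the cavity block of $L(Q)$ is invertible, and its Schur complement is
\begin{equation}\label{eq: Schur}
\begin{pmatrix}Q_\partial&S^*\\-S&Q_\partial^{-1}\end{pmatrix}.
\end{equation}
Taking a second Schur complement, we see that
\begin{equation}\label{eq: invertible}
L(Q)\text{ is invertible}\iff Q_\partial+S^*Q_\partial S\text{ is invertible}.
\end{equation}

\begin{lemma}\label{lem: centered}
If $Q$ is harmonic, then $\widetilde M$ and $\bp-KJ$ are invertible, and $K$ is a centered contraction.
\end{lemma}

\begin{proof}
Here $Z^\sharp=Z^*$, so $\widetilde M-1$ is skew-adjoint. Hence $\widetilde M$ is invertible and $C$ is unitary. By \eqref{eq: invertible} and Lemma~\ref{lem: factor}, $\bp-KJ$ is invertible. We have
\[
C_{11}=2(1+Z^*Z)^{-1}-1,\qquad C_{22}=2(1+ZZ^*)^{-1}-1.
\]
Since $Z^2=1$, the operators $Z^*Z$ and $ZZ^*$ are inverse to each other, and so $C_{22}=-C_{11}$.

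By \eqref{eq: psi}, $\cE(Q)=\tau[\log\frac12(Q+RQR)-\log Q]$. Let $B=B_v\otimes p_v$ be self-adjoint, with $v\in V$. As $R$ commutes with $Q+RQR$, the derivative of $\cE$ in the direction $Q^{1/2}BQ^{1/2}$ is
\[
\tau\big[Q^{1/2}BQ^{1/2}\big(2(Q+RQR)^{-1}-Q^{-1}\big)\big]=\tau(BC_{11}).
\]
This vanishes for every such $B$, so $E_v(C_{11})=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: subordination}]
By Lemma~\ref{lem: stable} or Lemma~\ref{lem: centered}, $\bp-KJ$ is invertible and $KJ$ has spectral radius at most $1$. Thus $(\bp-KJ)^{-1}$ is the norm limit of $\sum_nr^n(KJ)^n$ as $r\uparrow1$. Lemma~\ref{lem: factor}(2) then gives $E_{\cA}[J(\bp-KJ)^{-1}]=0$. Apply $E_{\cA}$ to \eqref{eq: resolvent} and undo the change of variables.
\end{proof}

\section{The Dirichlet principle}\label{sec: Dirichlet}

Formula \eqref{eq: psi} suggests how to measure the energy of the network seen from outside. For positive boundary values $Q_\partial$, put
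\[
\cE_N(Q_\partial)=\frac1N\Big(\log\det\tfrac12\big(Q_\partial+S_N^*Q_\partial S_N\big)-\log\det Q_\partial\Big).
\]

\begin{theorem}\label{thm: Dirichlet}
For every network, $(S_N,(P_a)_{a\in\partial})$ converges to $(S,(p_a)_{a\in\partial})$ in $*$-distribution in probability. If there are no outliers, the convergence is strong. For every $k$ and all positive boundary values,
\[
\lim_{N\to\infty}\cE_N(Q_\partial)=\min_{(Q_v)_{v\in V}}\cE(Q)\qquad\text{in probability},
\]
and the minimum is attained at the unique positive solution of Kirchhoff's law \eqref{eq: Kirchhoff}.
\end{theorem}

\begin{remark}
Suppose that $k=2$ and that each $G_x=\sX Q_x$ satisfies $G_x^2=1$. Then $Q_v^{-1}Q_y=G_vG_y$, and \eqref{eq: Kirchhoff} is equivalent to
\[
\sum_{e=vy}\int\frac{T\,[G_v,G_y]}{4+T(\{G_v,G_y\}-2)}\,d\rho_e(T)=0.
\]
This is the conservation law for Nazarov's matrix current; compare \cite[Eq.~(6)]{NB}.
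\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm: Dirichlet}]
First assume that there are no outliers. The inverse of $u^*-D$ is a norm limit of $*$-polynomials in $R,u,p$. By Lemma~\ref{lem: strong}, the same polynomials approximate $(U_N^*-D_N)^{-1}$ in norm, with probability tending to $1$. So $S_N\to S$ strongly, jointly with the projections.

In general, we can remove the outliers by moving $o(N)$ of the numbers $T_{e,i}$. This changes $R_N$ by a matrix of rank $o(N)$. Since $S_N$ is a Schur complement of $R_N-U_N^*$, it too changes by rank $o(N)$. As $S_N$ is unitary, the limiting $*$-distribution is unchanged. In particular, $\cE_N(Q_\partial)$ converges to
\[
\cE_\infty(Q_\partial)=\tau\big[\log\tfrac12(Q_\partial+S^*Q_\partial S)-\log Q_\partial\big].
\]

Let $Q$ be the harmonic extension of $Q_\partial$. By Lemmas~\ref{lem: centered} and~\ref{lem: factor}(2), $\tau((KJ)^n)=0$ for all $n\ge1$. So $\ld(\bp-rKJ)=0$ for $0\le r<1$, and by continuity $\ld(\bp-KJ)=0$. Taking Schur complements as in \eqref{eq: Schur}, we get
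\begin{align*}
\ld M(Q)&=\cE(Q)+k\tau(1)\log2,\\
\ld L(Q)&=\cE_\infty(Q_\partial)+k\tau(p^\perp)\log2+2k\ld(u^*-D).
\end{align*}
Now \eqref{eq: ld} reads $\cE_\infty(Q_\partial)+2k\ld(u^*-D)=\cE(Q)$. The choice $Q=1$ shows that $\ld(u^*-D)=0$. Hence $\cE_\infty(Q_\partial)=\cE(Q)$, and Lemma~\ref{lem: harmonic} completes the proof.
\end{proof}

For the rest of this section and the next, let $\partial=\{l,r\}$. The transmission eigenvalues $T_i$ of the network are the eigenvalues of $t_N^*t_N$, where $t_N=P_rS_NP_l$. Let $\omega$ be the ordinary voltage for the conductances $g_e$, with $\omega_l=0$ and $\omega_r=1$, and put
\[
G=\sum_{e=xy}g_e(\omega_x-\omega_y)^2,\qquad\delta=\max_{e=xy}|\omega_x-\omega_y|.
\]
Thus $G$ is the classical effective conductance, and $\delta$ is the largest voltage drop.

\begin{corollary}\label{cor: two terminal}
The measures $N^{-1}\sum_i\delta_{T_i}$ converge weakly in probability to the unique measure $\rho$ on $[0,1]$ of mass $\tau(p_l)$ that satisfies \eqref{eq: two terminal} for all real $\theta$. If there are no outliers, then $\max_iT_i\to\max\supp\rho$ in probability. Moreover:
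\begin{enumerate}[(1)]
\item \textup{(Ohm's law)} We have $\int T\,d\rho(T)=G$.
\item \textup{(Universality)} Along any sequence of networks with $\delta\to0$, the probability measures $G^{-1}T\,d\rho(T)$ converge weakly to Dorokhov's law $dT/(2\sqrt{1-T})$. In particular, the Fano factor $G^{-1}\int T(1-T)\,d\rho$ tends to $1/3$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\rho$ be the spectral measure of $t^*t$ in $p_l\cM p_l$, where $t=p_rSp_l$. Both convergence statements follow from Theorem~\ref{thm: Dirichlet}. By the cosine-sine decomposition of $S_N$ and \eqref{eq: psi},
\[
\cE_N(1,e^\theta)=\frac1N\sum_i\log\Big(1+T_i\sinh^2\frac\theta2\Big).
\]
This proves \eqref{eq: two terminal}. Expanding it in powers of $\sinh^2(\theta/2)$ determines the moments of $\rho$ of positive order.

Let $F(\theta)$ denote the two sides of \eqref{eq: two terminal}. We claim that
\begin{equation}\label{eq: universality}
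\big|F(\theta)-G\theta^2/4\big|\le G\delta^2\theta^4/32\qquad\text{if }|\theta|\delta\le2.
\end{equation}
For the upper bound, take $\phi=\theta\omega$ and use $\log(1+T\sinh^2y)\le T(y^2+y^4/2)$ for $|y|\le1$. For the lower bound, concavity in $T$ and Legendre duality give, for $x\in\R$ and $|j|\le1$,
\[
\log\Big(1+T\sinh^2\frac x2\Big)\ge2T\log\cosh\frac x2\ge T\Big(jx-j^2-\frac{j^4}2\Big).
\]
Here we used $(1+j)\log(1+j)+(1-j)\log(1-j)\le j^2+j^4/2$. On each edge take $j=\theta(\omega_x-\omega_y)/2$, integrate, and sum. Since $\omega$ is harmonic, $\sum_eg_e(\omega_x-\omega_y)(\phi_x-\phi_y)=\theta G$ for every admissible $\phi$, and \eqref{eq: universality} follows.

Letting $\theta\to0$ gives (1). If $\delta\to0$, then every weak limit $\nu$ of $G^{-1}T\,d\rho$ satisfies
\[
\int T^{-1}\log(1+Ts)\,d\nu(T)=\operatorname{arsinh}^2\sqrt s\qquad(s>0).
\]
Comparing Taylor coefficients shows that $\nu$ has the moments of $dT/(2\sqrt{1-T})$.
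\end{proof}

\section{Open channels}\label{sec: open}

The left side of \eqref{eq: two terminal} extends analytically to $\theta=i\pi$ exactly when $1\notin\supp\rho$. At that point the boundary values are $1$ and $-1$, and the energy is no longer convex. Subordination allows us to continue the harmonic potential there nonetheless, because it expresses the potential through the inverse of $L$.

\begin{theorem}\label{thm: open}
For a network with two terminals, the following are equivalent:
\begin{enumerate}[(1)]
\item $\max\supp\rho<1$.
\item There is a stable sign potential $\sigma$ with $\sigma_l=1$ and $\sigma_r=-1$.
\end{enumerate}
Such a sign potential is unique if it exists. Thus, in the absence of outliers, the largest transmission eigenvalue tends to $1$ if and only if there is none.
\end{theorem}

\begin{proof}
For $\zeta\ne0$, let $L_\zeta$ be the operator $L(Q)$ with boundary values $Q_l=1$ and $Q_r=\zeta$. Put $p'=S^*p_rS$. Then, in the corner of the terminals,
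\[
Q_\partial+S^*Q_\partial S=2+(\zeta-1)(p_r+p').
\]
By \eqref{eq: invertible}, $L_\zeta$ is invertible for $\zeta\notin(-\infty,0]$. Since $(p_r+p'-1)^2=1-(p_r-p')^2$, the operator $L_{-1}$ is invertible if and only if $\|p_r-p'\|<1$. Also $\|p_r-p'\|=\|t\|$. Indeed, this holds for $S_N$ by the cosine-sine decomposition, and passes to the limit along any model without outliers. So (1) is equivalent to the invertibility of $L_{-1}$.

By Theorem~\ref{thm: subordination}, (2) therefore implies (1). It also implies $M(\sigma)^{-1}=E_{\cA}[L_{-1}^{-1}]$, which gives uniqueness. We now assume (1) and construct $\sigma$ in three steps.

\emph{Step 1: continuation of the harmonic potential.} Let $\Omega$ be the union of $\C\setminus(-\infty,0]$ and a small disc about $-1$, so that $\Gamma(\zeta)=E_{\cA}[L_\zeta^{-1}]$ is holomorphic on $\Omega$. Define
\[
q_l(\zeta)=1,\qquad q_r(\zeta)=\zeta,\qquad q_v(\zeta)=2E_v(\Gamma_{22}(\zeta))\quad(v\in V).
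\]
For $\zeta>0$, let $Q$ be the harmonic potential. Then $\Gamma(\zeta)=M(Q)^{-1}$, and Lemma~\ref{lem: centered} gives $2E_v(\Gamma_{22})=Q_v$ and $2E_v(\Gamma_{11})=Q_v^{-1}$. Thus $q(\zeta)=Q$. By the identity theorem, on all of $\Omega$ we have
\[
2q_vE_v(\Gamma_{11})=1,\qquad M(q)\Gamma=\Gamma M(q)=1.
\]
In particular, $q_v$ has no zeros and $q+RqR$ is invertible. By \eqref{eq: det}, the denominator in $h_e(q_y/q_v)$ does not vanish on $\supp\rho_e$. So Kirchhoff's law $\sum_{e=vy}h_e(q_y/q_v)=0$ also persists on $\Omega$.

The energy is invariant under $Q\mapsto cQ^{-1}$ for $c>0$. Hence, by uniqueness and continuation,
\[
q_v(1/\zeta)=1/q_v(\zeta),\qquad q_v(\bar\zeta)=\overline{q_v(\zeta)}.
\]
It follows that $|q_v|=1$ on the unit circle and that $\sigma=q(-1)$ is a sign potential. On a cut edge the determinant \eqref{eq: det} equals $-4(1-T)$, so $\sigma$ satisfies Definition~\ref{def: stable}(1).

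\emph{Step 2: a maximum principle.} Let $\im\zeta>0$. The off-diagonal part of $\diag(1,-1)L_\zeta$ is self-adjoint, and its diagonal part has nonnegative imaginary part. So its inverse has nonpositive imaginary part. The $(2,2)$ entry of that inverse is $-(L_\zeta^{-1})_{22}$, and therefore $\im q_v(\zeta)\ge0$. Exchanging the terminals replaces $q_v$ by $\zeta/q_v$, by the same symmetry of the energy. Thus also $\im(\zeta/q_v(\zeta))\ge0$.

Write $q_x(e^{i\alpha})=e^{i\alpha_x(\alpha)}$, with $\alpha_x$ real analytic on a neighborhood of $[0,\pi]$ and $\alpha_x(0)=0$. The two inequalities give
\begin{equation}\label{eq: maximum}
0\le\alpha_x(\alpha)\le\alpha\qquad(0\le\alpha\le\pi).
\end{equation}

\emph{Step 3: stability.} Put
\[
z_x=\begin{cases}-\alpha_x'(\pi)&\text{if }\sigma_x=1,\\ \alpha_x'(\pi)-1&\text{if }\sigma_x=-1.\end{cases}
\]
Then $z$ vanishes at the terminals. Moreover $z\ge0$, since one of the inequalities \eqref{eq: maximum} is an equality at $\alpha=\pi$. Kirchhoff's law on the circle reads
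\[
\sum_{e=vy}I_e(\alpha_y-\alpha_v)=0,\qquad I_e(\beta)=\int\frac{T\sin\beta}{1-T\sin^2(\beta/2)}\,d\rho_e(T).
\]
We have $I_e'(0)=g_e$, and $I_e'(\pm\pi)=-\gamma_e$ for a cut edge. Differentiating at $\alpha=\pi$ gives, for either value of $\sigma_v$,
\begin{equation}\label{eq: supersolution}
(A_\sigma z)_v=\sum_{e=vy\text{ uncut}}g_e(z_v-z_y)-\sum_{e=vy\text{ cut}}\gamma_e(z_v+z_y)=\sum_{e\ni v\text{ cut}}\gamma_e.
\end{equation}

The matrix $A_\sigma$ is a direct sum over the connected components of the subgraph induced on $V$. If no cut edge touches a component, its block is a Dirichlet Laplacian and is positive definite. Otherwise, the block is irreducible with nonpositive off-diagonal entries. Its least eigenvalue $\mu$ then has a strictly positive eigenvector $\xi$. By \eqref{eq: supersolution},
\[
\mu\langle\xi,z\rangle=\langle\xi,A_\sigma z\rangle>0.
\]
Since $z\ge0$, this forces $\mu>0$. Hence $\sigma$ is stable.
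\end{proof}

\begin{corollary}\label{cor: half}
If no edge carries more than half of the classical voltage, that is, if $\delta\le1/2$, then $\max\supp\rho=1$. The constant $1/2$ cannot be increased.
\end{corollary}

\begin{proof}
Suppose that $\delta\le1/2$ and that $\sigma$ is as in Theorem~\ref{thm: open}(2). Let $z=\omega$ where $\sigma=1$, and $z=1-\omega$ where $\sigma=-1$. For a cut edge $e=xy$ with $\sigma_x=1$, put $d_e=\omega_y-\omega_x$. Then $z_x+z_y=1-d_e>0$, so $z\neq0$. The total current across the cut is $G=\sum_{\text{cut}}g_ed_e$. Since $\gamma_e\ge g_e$,
\[
\langle A_\sigma z,z\rangle\le G-\sum_{\text{cut}}g_ed_e^2-\sum_{\text{cut}}g_e(1-d_e)^2=\sum_{\text{cut}}g_e(1-d_e)(2d_e-1)\le0.
\]
This contradicts stability.

For sharpness, take one cavity joined to the terminals by edges $e$ and $e'$ with $g_{e'}>g_e$. Let $\rho_e=(g_e/\epsilon)\delta_\epsilon$. Cutting $e$ is stable when $g_{e'}>g_e/(1-\epsilon)$, which holds for small $\epsilon$. Here $\delta=g_{e'}/(g_e+g_{e'})$ can be any number in $(1/2,1)$.
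\end{proof}

\section{On counting statistics}\label{sec: counting}

We return to an arbitrary set of terminals. Give each terminal an occupation number $f_a$ and a counting field $\lambda_a$, and identify $f$ and $\lambda$ with $\sum_af_aP_a$ and $\sum_a\lambda_aP_a$. By the formula of Levitov and Lesovik \cite{LL}, the generating function for the charges transferred at one energy is
\[
\chi_{S_N}(f,\lambda)=\det\big(1+f(S_N^*e^\lambda S_Ne^{-\lambda}-1)\big).
\]
The rule of Nazarov and Bagrets \cite{NB}, in the coordinates of \cite{PJSB}, is to introduce variables $f_v,\lambda_v$ at the cavities and take a stationary value of the sum of the corresponding functions for the edges:
\[
W=\sum_{e=xy}\int\log\Big(1+T\big[f_x(1-f_y)(e^{\lambda_y-\lambda_x}-1)+f_y(1-f_x)(e^{\lambda_x-\lambda_y}-1)\big]\Big)\,d\rho_e(T).
\]

\begin{theorem}\label{thm: counting}
For boundary values $(f,\lambda)$ in a complex neighborhood of $(\frac12,0)$, the function $W$ has a unique critical point in the cavity variables near $(\frac12,0)$. If $W_*(f,\lambda)$ is the critical value, then
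\[
\lim_{N\to\infty}\frac1N\log\chi_{S_N}(f,\lambda)=W_*(f,\lambda)
\]
in probability, uniformly on that neighborhood.
\end{theorem}

\begin{remark}
The derivatives of $\log\chi_{S_N}$ at $\lambda=0$ are the cumulants of the transferred charges. Each is a polynomial in $f$ of degree at most its order. So the theorem determines the limit of every cumulant for all occupation numbers. It does not assert a large deviation principle.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm: counting}]
At the base point, the expansion of $W$ begins with
\[
\sum_{e=xy}g_e\Big((f_x-f_y)(\lambda_y-\lambda_x)+\tfrac14(\lambda_y-\lambda_x)^2\Big).
\]
This form is nondegenerate in the cavity variables, because the Dirichlet Laplacian is invertible. The implicit function theorem gives the critical point and shows that $W_*$ is holomorphic.

Expand the logarithm in a power series. By Theorem~\ref{thm: Dirichlet}, $N^{-1}\log\chi_{S_N}$ converges in probability, uniformly near the base point, to a deterministic holomorphic function $W_\infty$. As $S_N^*$ has the same law as $S_N$, the function $N^{-1}\log\chi_{S_N^*}$ has the same limit. We must show that $W_\infty=W_*$.

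Put
\[
\xi_x=(1,e^{\lambda_x})^{\mathsf T},\qquad \eta_x=(1-f_x,f_xe^{-\lambda_x})^{\mathsf T},\qquad \Pi_x=\xi_x\eta_x^{\mathsf T}.
\]
Then $(f_x,\lambda_x)$ are holomorphic coordinates on the rank-one idempotents near $(1+\sX)/2$. Other holomorphic coordinates $(b_x,c_x)$ are defined by
\[
Q_x:=\sX(2\Pi_x-1)=\exp(b_x\sZ+c_x\sY).
\]
By the identity theorem, it suffices to treat small real $b_a,c_a$ at the terminals. The matrices $\exp(b\sZ+c\sY)$ with $b,c\in\R$ are exactly the positive definite fixed points of $Q\mapsto\sX Q^{-1}\sX$. This map preserves the energy, so the harmonic extension has the same form. It is close to the identity, since its energy is small.

For two matrices of this form, $Q_x^{-1}Q_y=(2\Pi_x-1)(2\Pi_y-1)$ has eigenvalues $e^{\pm\theta}$, where $\sinh^2(\theta/2)=\Tr(\Pi_x\Pi_y)-1$. Now $\Tr(\Pi_x\Pi_y)=m_{xy}m_{yx}$, with
\[
m_{xy}=\eta_x^{\mathsf T}\xi_y=1-f_x+f_xe^{\lambda_y-\lambda_x},
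\]
and $m_{xy}m_{yx}-1$ is the bracket in the definition of $W$. Hence $\cE=2W$ for real coordinates. The harmonic potential is thus a critical point of $W$, and $\min\cE=2W_*$.

It remains to compute $\cE_N$. Let $\Pi=\sum_{a\in\partial}\Pi_a\otimes P_a$ and $Y=\Pi+S_N^*\Pi S_N-1$. Then $\frac12(Q_\partial+S_N^*Q_\partial S_N)=\sX Y$, and
\[
YS_N^*=\Pi S_N^*\Pi-(1-\Pi)S_N^*(1-\Pi).
\]
Let $\xi_a'$ and $\eta_a'$ be obtained from $\eta_a$ and $\xi_a$, respectively, by the map $(s,t)\mapsto(-t,s)$. Then $1-\Pi_a=\xi_a'(\eta_a')^{\mathsf T}$ and $(\eta_a')^{\mathsf T}\xi_b'=m_{ba}$. In the bases $(\xi_a,\xi_a')$, the matrix $YS_N^*$ is therefore block diagonal, with blocks
\[
(1-f)S_N^*+fe^{-\lambda}S_N^*e^\lambda\qquad\text{and}\qquad-\big(S_N^*(1-f)+e^\lambda S_N^*e^{-\lambda}f\big).
\]
Their determinants are $\chi_{S_N}\det S_N^*$ and $(-1)^n\chi_{S_N^*}\det S_N^*$, where $n=\dim P^\perp H$. On $\C^2\otimes P^\perp H$, the determinant of $\sX$ is $(-1)^n$ and that of $S_N^*$ is $(\det S_N^*)^2$. So $\det(\sX Y)=\chi_{S_N}\chi_{S_N^*}$. Since $\det Q_\partial=1$, we obtain
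\[
\cE_N(Q_\partial)=\frac1N\log\chi_{S_N}+\frac1N\log\chi_{S_N^*},
\]
with the branches fixed by continuity. Theorem~\ref{thm: Dirichlet} now gives $2W_\infty=\min\cE=2W_*$.
\end{proof}

\end{document}
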